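\documentclass[11pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\Av}{\mathbf{A}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Ps}{\mathbf{\Psi}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sv}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\OT}{\overline{\Omega}_T}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
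\newcommand{\dt}{\,\mathrm{d}t}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of Weak-Strong Uniqueness and of the Relaxation Limit for a Navier--Stokes--Korteweg Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaudhuri, Rohde and Wendt proved two theorems on finite energy weak solutions to a parabolic relaxation of the isothermal Navier--Stokes--Korteweg equations in a bounded three-dimensional domain. The first is weak-strong uniqueness. The second is convergence, with a rate, to a classical solution of the Navier--Stokes--Korteweg equations as the coupling coefficients satisfy $\alpha\to\infty$ and $\beta\to0$. We give a short, self-contained proof of both theorems under the original hypotheses, which allow non-monotone pressures and every growth exponent $\gamma>1$. Our relative energy compares the capillary potentials of the two flows. With this choice one calculation serves both theorems, and the proofs differ only in the estimate of a single term.
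\end{abstract}

\noindent\textbf{Keywords:} Navier--Stokes--Korteweg system; parabolic relaxation; relative energy; weak-strong uniqueness; relaxation limit.

\smallskip
\noindent\textbf{Mathematics Subject Classification 2020:} 35Q30, 76N06, 35B25, 76T10.

\section{Introduction}

Diffuse interface models describe a liquid and its vapor by one density, which changes continuously across a thin layer between the phases \cite{AMW}. A standard example is given by the Navier--Stokes--Korteweg (NSK) equations. For an isothermal fluid with density $\rho$ and velocity $\uu$ in a bounded domain $\Omega\subseteq\RR^3$, they are
\begin{equation}\label{NSK}
\begin{aligned}
&\partial_t\rho+\dv(\rho\uu)=0,\\
&\partial_t(\rho\uu)+\dv(\rho\uu\otimes\uu)+\nabla p(\rho)-\dv\Sv(\nabla\uu)=\kappa\rho\nabla\Delta\rho,
\end{aligned}
\end{equation}
with $\uu=0$ and $\nabla\rho\cdot\nn=0$ on $\partial\Omega$. The viscous stress is
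\[
\Sv(\nabla\uu)=\mu\Bigl(\nabla\uu+\nabla\uu^T-\tfrac23\dv\uu\,\mathrm{Id}\Bigr)+\lambda\dv\uu\,\mathrm{Id},
\]
and $\mu,\lambda,\kappa>0$ are constants. Two phases occur when the pressure $p$ decreases on some interval of densities. Local strong solutions were constructed by Kotschote \cite{Kotschote}.

The third-order term and the non-monotone pressure make \eqref{NSK} hard to discretize. Rohde \cite{Rohde} therefore introduced an order parameter $c$, coupled to $\rho$ by an elliptic equation. Hitz, Keim, Munz and Rohde \cite{HKMR} proposed the parabolic version
\begin{equation}\label{rNSK}
\begin{aligned}
&\partial_t\rho+\dv(\rho\uu)=0,\\
&\partial_t(\rho\uu)+\dv(\rho\uu\otimes\uu)+\nabla p(\rho)-\dv\Sv(\nabla\uu)=\alpha\rho\nabla(c-\rho),\\
&\beta\partial_tc-\kappa\Delta c+\alpha(c-\rho)=0,
\end{aligned}
\end{equation}
with $\uu=0$ and $\nabla c\cdot\nn=0$ on $\partial\Omega$, and with coupling coefficients $\alpha,\beta>0$.

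For the elliptic model, the limit $\alpha\to\infty$ was justified by Charve \cite{Charve} for small data in critical spaces, and by Giesselmann, Lattanzio and Tzavaras \cite{GLT} for smooth periodic solutions. For \eqref{rNSK}, Chaudhuri, Rohde and Wendt \cite{CRW} introduced finite energy weak solutions. They proved weak-strong uniqueness and convergence to classical solutions of \eqref{NSK}. Oschmann and Wendt \cite{OW} have since constructed global weak solutions for a broad class of pressures.

Our aim is a simpler proof of the two theorems of \cite{CRW}, for which we know of no other proof. In both systems the capillary force is the density times the gradient of a potential. The potential is $\alpha(c-\rho)$ in \eqref{rNSK} and $\kappa\Delta\rho$ in \eqref{NSK}. If $M$ denotes the potential of the classical solution, we place the term
\[
\frac1{2\alpha}\,|\alpha(c-\rho)-M|^2
\]
in the relative energy. For uniqueness this is the term used in \cite{CRW}. For the relaxation limit it replaces their $\frac\alpha2|c-\rho|^2$. The argument then becomes shorter in three ways.
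\begin{enumerate}
\item In \cite{CRW} a general relative energy inequality is derived, then rearranged and estimated separately for each theorem. Here one calculation gives the final form for both. All remainders but one are estimated only once, and none needs a further integration by parts in time.
\item The mean of $c$ is controlled in \cite{CRW} by two different lemmas based on the parabolic equation. Here conservation of mass suffices.
\item The resulting $L^2$ bound on the density difference is applied to all remainders that contain it. This removes the splitting into essential and residual parts, along with the lower bounds for the pressure potential on which it rests.
\end{enumerate}

The method remains that of relative energy, which goes back to Dafermos \cite{Dafermos}, and several ingredients are borrowed. The calculation for the fluid part follows Feireisl, Jin and Novotn\'y \cite{FJN}. The non-monotone part of the pressure is handled by renormalization and viscosity, as by Feireisl \cite{Feireisl} and Chaudhuri \cite{Chaudhuri}. Capillary energy is used to offset non-convexity in \cite{GLT,GT,CRW}, and the identity for the Korteweg stress in Section~\ref{sec:limit} also enters \cite{CRW}. Finally, regarding the limit solution as a solution of the relaxation system with residuals is an established idea; see Lattanzio and Tzavaras \cite{LT}, Giesselmann and Ranocha \cite{GR}, and \cite{GLRS} for the Cahn--Hilliard equation. Our contribution is the way these ideas are combined for \eqref{rNSK}. No result of the cited papers is used in the proofs.

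Section~\ref{sec:main} states the theorems. Section~\ref{sec:rei} contains the common part of the argument. The proofs are completed in Sections~\ref{sec:wsu} and~\ref{sec:limit}, and Section~\ref{sec:concl} concludes.

\section*{Notation}
We write $\Omega_T=(0,T)\times\Omega$ and $[f]_0^\tau=f(\tau)-f(0)$. The mean over $\Omega$ is $\fint_\Omega$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. Bochner spaces are abbreviated as $L^aX=L^a(0,T;X)$, and $\cC_{\mathrm w}$ indicates weak continuity in time. Scalar and vector valued spaces have the same symbols. For a function $f$ of the density, we set
\[
f(\rho\mid r):=f(\rho)-f(r)-f'(r)(\rho-r).
\]

\section{Main Results}\label{sec:main}

Throughout, $T>0$ and $\Omega\subseteq\RR^3$ is a bounded domain with regular boundary; class $\cC^2$ is enough.

\subsection{Pressure Function and Finite Energy Weak Solutions}

As in \cite{CRW}, the pressure is $p=h+q$. The function $q$ is globally Lipschitz on $[0,\infty)$ with $q(0)=0$, and $h\in\cC^0([0,\infty))\cap\cC^2((0,\infty))$ satisfies
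\begin{equation}\label{h}
h(0)=0,\qquad h'>0\ \text{ on }(0,\infty),\qquad \lim_{\rho\to\infty}\frac{h'(\rho)}{\rho^{\gamma-1}}=h_\infty\in(0,\infty)
\end{equation}
for some $\gamma>1$. The potentials
\[
H(\rho):=\rho\int_1^\rho\frac{h(\xi)}{\xi^2}\,\dd\xi,\qquad Q(\rho):=\rho\int_1^\rho\frac{q(\xi)}{\xi^2}\,\dd\xi
\]
extend continuously by $0$ to $\rho=0$. Since $\rho H'-H=h$ and $\rho H''=h'$, the function $H$ is strictly convex.

Let $\tilde\gamma=\max\{2,\gamma\}$. We call $(\rho^0,(\rho\uu)^0,c^0)$ \emph{admissible initial data} if
\[
0\le\rho^0\in L^{\tilde\gamma}(\Omega),\quad (\rho\uu)^0\in L^{\frac{2\tilde\gamma}{\tilde\gamma+1}}(\Omega),\quad c^0\in H^1(\Omega),
\]
and $(\rho\uu)^0=\rho^0\uu^0$ for some $\uu^0$ with $\rho^0|\uu^0|^2\in L^1(\Omega)$. Energies at time $0$ are always evaluated on these data.

\begin{definition}[{\cite[Definition 2.1]{CRW}}]\label{def}
A \emph{finite energy weak solution} of \eqref{rNSK} is a triple $(\rho,\uu,c)$ that attains admissible initial data and has the following properties.
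\begin{enumerate}
\item $0\le\rho\in\cC_{\mathrm w}([0,T];L^{\tilde\gamma})$, $\rho\uu\in\cC_{\mathrm w}([0,T];L^{\frac{2\tilde\gamma}{\tilde\gamma+1}})$, $\uu\in L^2H^1_0$, $c\in L^2H^2\cap\cC([0,T];H^1)$ and $\partial_tc\in L^2L^2$.
\item For all $\tau\in[0,T]$ and $\varphi\in\cC^1(\OT)$, the identity
\begin{equation}\label{cont}
\Bigl[\int_\Omega b(\rho)\varphi\dx\Bigr]_0^\tau=\int_0^\tau\!\!\int_\Omega\Bigl(b(\rho)(\partial_t\varphi+\uu\cdot\nabla\varphi)-\bigl(\rho b'(\rho)-b(\rho)\bigr)\varphi\dv\uu\Bigr)\dx\dt
\end{equation}
holds for $b(\rho)=\rho$, and for every $b\in\cC^1([0,\infty))$ that is constant for large $\rho$.
\item For all $\tau\in[0,T]$ and $\Ps\in\cC^1_c([0,T]\times\Omega)$,
\begin{equation}\label{mom}
\begin{aligned}
\Bigl[\int_\Omega\rho\uu\cdot\Ps\dx\Bigr]_0^\tau=\int_0^\tau\!\!\int_\Omega\Bigl(&\rho\uu\cdot(\partial_t+\uu\cdot\nabla)\Ps+p(\rho)\dv\Ps-\Sv(\nabla\uu):\nabla\Ps\\
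&+\frac\alpha2\rho^2\dv\Ps+\alpha\rho\nabla c\cdot\Ps\Bigr)\dx\dt .
\end{aligned}
\end{equation}
\item The third equation of \eqref{rNSK} holds a.e., and $\nabla c\cdot\nn=0$ on $\partial\Omega$ for a.e.\ $t$. (By the regularity of $c$, this is equivalent to the weak formulation in \cite{CRW}.)
\item For a.e.\ $\tau\in(0,T)$,
\begin{equation}\label{energy}
[E]_0^\tau+\int_0^\tau\!\!\int_\Omega\bigl(\Sv(\nabla\uu):\nabla\uu+\beta|\partial_tc|^2\bigr)\dx\dt\le0,
\end{equation}
where $E=\int_\Omega\bigl(\frac12\rho|\uu|^2+H(\rho)+Q(\rho)+\frac\alpha2|\rho-c|^2+\frac\kappa2|\nabla c|^2\bigr)\dx$.
\end{enumerate}
\end{definition}

\subsection{Weak-Strong Uniqueness}

The first result is \cite[Theorem 2.3]{CRW}.

\begin{theorem}\label{thm:wsu}
Let $\alpha,\beta>0$. Let $(r,\UU,C)$ be a classical solution of \eqref{rNSK} and its boundary conditions, with $r>0$ on $\OT$ and
\[
r,\ \UU,\ C,\ \nabla C,\ \Delta C\in\cC^1(\OT),\qquad \dv\Sv(\nabla\UU)\in\cC^0(\OT).
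\]
Then every finite energy weak solution $(\rho,\uu,c)$ with the same initial data equals $(r,\UU,C)$ a.e.\ in $\Omega_T$.
\end{theorem}

\subsection{Relaxation Limit}

The second result is \cite[Theorem 2.5]{CRW}.

\begin{theorem}\label{thm:limit}
Let $\beta(\alpha)>0$ tend to $0$ as $\alpha\to\infty$, and choose $\alpha_0\ge1$ such that $\beta(\alpha)\le1$ for $\alpha\ge\alpha_0$. Let $(r,\UU)$ be a classical solution of \eqref{NSK} and its boundary conditions, with initial data $(r^0,\UU^0)$, with $r_{\min}:=\min_{\OT}r>0$, and with
\[
r,\ \UU,\ \nabla r,\ \Delta r\in\cC^1(\OT),\qquad \dv\Sv(\nabla\UU),\ \nabla\dv\UU\in\cC^0(\OT).
\]
Let $(\rho_\alpha,\uu_\alpha,c_\alpha)$ be finite energy weak solutions of \eqref{rNSK} with $\beta=\beta(\alpha)$. Put $e_\alpha:=\fint_\Omega(\rho_\alpha^0-r^0)\dx$ and
\[
\cE^0_\alpha:=\int_\Omega\Bigl(\frac12\rho^0_\alpha|\uu_\alpha^0-\UU^0|^2+H(\rho^0_\alpha\mid r^0)+\frac\alpha2|\rho_\alpha^0-c_\alpha^0|^2+\frac\kappa2|\nabla c^0_\alpha-\nabla r^0|^2\Bigr)\dx .
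\]
Then, for all $\alpha\ge\alpha_0$,
\begin{equation}\label{rate}
\begin{aligned}
&\|\sqrt{\rho_\alpha}(\uu_\alpha-\UU)\|^2_{L^\infty L^2}+\|\rho_\alpha-r\|^2_{L^\infty L^2}+\alpha\|\rho_\alpha-c_\alpha\|^2_{L^\infty L^2}+\|c_\alpha-r\|^2_{L^\infty H^1}\\
&\qquad+\|\uu_\alpha-\UU\|^2_{L^2H^1}+\beta(\alpha)\|\partial_tc_\alpha\|^2_{L^2L^2}\le K\Bigl(\frac1\alpha+\beta(\alpha)+|e_\alpha|^2+\cE_\alpha^0\Bigr).
\end{aligned}
\end{equation}
The constant $K$ depends only on $\mu,\lambda,\kappa,T,\Omega,h,q,r_{\min}$, the $\cC^1(\OT)$ norms of $r,\Delta r,\UU$, and the $\cC^0(\OT)$ norm of $\nabla\dv\UU$. If $\cE^0_\alpha\to0$, then all six terms on the left of \eqref{rate} tend to $0$ as $\alpha\to\infty$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The statement in \cite{CRW} names $\gamma$ and $|\Omega|$ where we name $h$, $q$ and $\Omega$. The proof there also uses the Poincar\'e constant of $\Omega$, the Lipschitz constant of $q$ and constants attached to $h$, so the dependence is the same.
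\item The sign of $\alpha(c-\rho)$ in \eqref{rNSK} is that of the weak formulation in \cite{CRW}. The opposite sign in the introduction there is a misprint.
\item We prove \eqref{rate} for every pair $\alpha\ge1$, $0<\beta\le1$.
\end{enumerate}
\end{remark}

\section{The Relative Energy Inequality}\label{sec:rei}

Fix a finite energy weak solution $(\rho,\uu,c)$, with capillary potential
\[
m:=\alpha(c-\rho)=\kappa\Delta c-\beta\partial_tc .
\]
The classical solutions of both theorems fit into one scheme. For $\theta\in\{0,1\}$, we call $(r,\UU,C,M)$ a \emph{reference flow} if $r,\UU,C,\nabla C,\Delta C,M\in\cC^1(\OT)$, if $r>0$ on $\OT$, if $\UU=0$ and $\nabla C\cdot\nn=0$ on $\partial\Omega$, and if
\begin{gather}
\partial_tr+\dv(r\UU)=0,\label{ref1}\\
r(\partial_t+\UU\cdot\nabla)\UU+\nabla p(r)-\dv\Sv(\nabla\UU)=r\nabla M,\label{ref2}\\
\alpha(C-r)=\theta M,\qquad M=\kappa\Delta C-\theta\beta\partial_tC.\label{ref3}
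\end{gather}
For $\theta=1$ this is \eqref{rNSK}. For $\theta=0$ it is \eqref{NSK}, with $C=r$ and $M=\kappa\Delta r$.

Fix a reference flow and introduce the differences
\[
\sigma:=\rho-r,\qquad\vv:=\uu-\UU,\qquad z:=c-C,\qquad w:=m-M,\qquad y:=\partial_tc-\theta\partial_tC .
\]
By \eqref{ref3}, they satisfy
\begin{equation}\label{diff}
w=\kappa\Delta z-\beta y,\qquad \alpha(z-\sigma)=w+(1-\theta)M .
\end{equation}
Our relative energy is $\cE:=F+G$, where
\[
F:=\int_\Omega\Bigl(\frac12\rho|\vv|^2+H(\rho\mid r)\Bigr)\dx,\qquad G:=\int_\Omega\Bigl(\frac{w^2}{2\alpha}+\frac\kappa2|\nabla z|^2\Bigr)\dx .
\]
Both parts are non-negative, and they belong to $L^1(0,T)$ by Definition~\ref{def}(1). The corresponding parts of the energy are
\[
F_*:=\int_\Omega\Bigl(\frac12\rho|\uu|^2+H(\rho)\Bigr)\dx,\qquad G_*:=\int_\Omega\Bigl(\frac{m^2}{2\alpha}+\frac\kappa2|\nabla c|^2\Bigr)\dx .
\]
The differences $F-F_*$ and $G-G_*$ are affine in $(\rho,\rho\uu,c)$. The weak formulation will therefore show that they are absolutely continuous in time and give their derivatives.

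\medskip\noindent\textbf{Step 1: the energy.}
We claim that $[\int_\Omega Q(\rho)\dx]_0^\tau=-\int_0^\tau\!\int_\Omega q(\rho)\dv\uu\dx\dt$. Take $\chi_k\in\cC^0_c((0,\infty))$ with $0\le\chi_k\le1$ and $\chi_k\to1$ pointwise, and define $Q_k$ like $Q$ with $\chi_kq$ in place of $q$. Then $Q_k\in\cC^1([0,\infty))$ is linear for large $\rho$, and $\rho Q_k'-Q_k=\chi_kq$. Hence \eqref{cont} holds for $b=Q_k$ and $\varphi=1$. If $L$ is the Lipschitz constant of $q$, then $|\chi_kq|\le L\rho$ and $|Q_k|\le L\rho|\log\rho|$. Since $\rho(t)$ is bounded in $L^2(\Omega)$, dominated convergence proves the claim. Subtracting it from \eqref{energy} gives
\begin{equation}\label{step1}
[F_*+G_*]_0^\tau\le\int_0^\tau\!\!\int_\Omega\bigl(q(\rho)\dv\uu-\Sv(\nabla\uu):\nabla\uu-\beta|\partial_tc|^2\bigr)\dx\dt .
\end{equation}

\medskip\noindent\textbf{Step 2: the fluid part.}
From $rH'(r)-H(r)=h(r)$ we get
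\[
F-F_*=\int_\Omega\Bigl(\rho\bigl(\tfrac12|\UU|^2-H'(r)\bigr)-\rho\uu\cdot\UU+h(r)\Bigr)\dx .
\]
We test the continuity equation with $\frac12|\UU|^2-H'(r)$, and \eqref{mom} with $\UU$. The latter is allowed because $\UU$ vanishes on $\partial\Omega$: cutting it off at distance $1/k$ from the boundary gives test functions that are bounded in $\cC^1$, and dominated convergence applies. The inertial terms give
\[
\rho(\partial_t+\uu\cdot\nabla)\tfrac12|\UU|^2-\rho\uu\cdot(\partial_t+\uu\cdot\nabla)\UU=-\rho\vv\cdot(\partial_t+\UU\cdot\nabla)\UU-\rho\vv\cdot(\vv\cdot\nabla)\UU .
\]
By \eqref{ref1}, we have $(\partial_t+\UU\cdot\nabla)H'(r)=-h'(r)\dv\UU$ and $\int_\Omega\partial_th(r)\dx=\int_\Omega(h(r)-rh'(r))\dv\UU\dx$. The terms containing $h$ or $H$ thus give
\[
\int_\Omega\bigl(\partial_th(r)-\rho(\partial_t+\uu\cdot\nabla)H'(r)-h(\rho)\dv\UU\bigr)\dx=-\int_\Omega\bigl(\rho\vv\cdot\nabla H'(r)+h(\rho\mid r)\dv\UU\bigr)\dx .
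\]
In the capillary force we insert $\rho=c-m/\alpha$:
\[
-\frac\alpha2\rho^2\dv\UU-\alpha\rho\nabla c\cdot\UU=m\dv(c\UU)-\frac{m^2}{2\alpha}\dv\UU-\dv\Bigl(\frac\alpha2c^2\UU\Bigr).
\]
The last term has integral zero. With the bounded field $\Av:=(\partial_t+\UU\cdot\nabla)\UU+\nabla H'(r)-\nabla M$, we obtain
\begin{equation}\label{step2}
\begin{aligned}
\frac{\dd}{\dd t}(F-F_*)=\int_\Omega\Bigl(&\Sv(\nabla\uu):\nabla\UU-q(\rho)\dv\UU-\rho\vv\cdot\Av-\rho\vv\cdot(\vv\cdot\nabla)\UU\\
&-h(\rho\mid r)\dv\UU-\rho\vv\cdot\nabla M+m\dv(c\UU)-\frac{m^2}{2\alpha}\dv\UU\Bigr)\dx .
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Step 3: the capillary part.}
Expanding the squares and using $\nabla C\cdot\nn=0$, we find
\[
G-G_*=\int_\Omega\Bigl((\rho-c)M+\frac{M^2}{2\alpha}+\kappa\bigl(c-\tfrac12C\bigr)\Delta C\Bigr)\dx .
\]
For fixed $f\in H^2(\Omega)$ with $\nabla f\cdot\nn=0$, differentiating Green's formula in time gives $\int_\Omega f\,\partial_t\Delta C\dx=\int_\Omega\Delta f\,\partial_tC\dx$. We use this with $f=(c-\frac12C)(t)$, and we test the continuity equation with $M$. This yields
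\[
\frac{\dd}{\dd t}(G-G_*)=\int_\Omega\Bigl(\rho\uu\cdot\nabla M-\frac w\alpha\partial_tM+(\kappa\Delta C-M)\partial_tc+\kappa\Delta z\,\partial_tC\Bigr)\dx .
\]
Now $\kappa\Delta C-M=\beta(\partial_tc-y)$ by \eqref{ref3}, and $\kappa\Delta z=w+\beta y$ by \eqref{diff}. Therefore
\begin{equation}\label{step3}
\frac{\dd}{\dd t}(G-G_*)=\int_\Omega\Bigl(\rho\uu\cdot\nabla M+w\Bigl(\partial_tC-\frac{\partial_tM}\alpha\Bigr)+\beta|\partial_tc|^2-\beta y\,\partial_tz\Bigr)\dx .
\end{equation}

\medskip\noindent\textbf{Step 4: the sum.}
Integrate \eqref{step2} and \eqref{step3} in time and add \eqref{step1}. The terms $\beta|\partial_tc|^2$ cancel, and $\partial_tz=y-(1-\theta)\partial_tC$.

Equation \eqref{ref2} says that $r\Av=\dv\Sv(\nabla\UU)-\nabla q(r)$. Testing it with $\vv\in H^1_0(\Omega)$, we see that the terms containing $q$, $\Sv$ or $\Av$ add up to
\[
\int_\Omega\bigl(q(\rho)\dv\vv-\Sv(\nabla\uu):\nabla\vv-\rho\vv\cdot\Av\bigr)\dx=\int_\Omega\bigl((q(\rho)-q(r))\dv\vv-\Sv(\nabla\vv):\nabla\vv-\sigma\vv\cdot\Av\bigr)\dx .
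\]
The two terms containing $\nabla M$ add up to $\rho\UU\cdot\nabla M$. Since $\rho=c-m/\alpha$ and $m=w+M$, the product rule gives
\begin{align*}
&\rho\UU\cdot\nabla M+m\dv(c\UU)-\frac{m^2}{2\alpha}\dv\UU\\
&\qquad=w\Bigl(\dv(c\UU)-\frac{\dv(M\UU)}\alpha\Bigr)-\frac{w^2}{2\alpha}\dv\UU+\dv\Bigl(\Bigl(cM-\frac{M^2}{2\alpha}\Bigr)\UU\Bigr),
\end{align*}
and the last term again has integral zero. It remains to collect the coefficients of $w$ here and in \eqref{step3}. Using $c=z+C$, $C=r+\theta M/\alpha$ and \eqref{ref1}, we get
\[
\partial_tC+\dv(c\UU)-\frac{\partial_tM+\dv(M\UU)}\alpha=\dv(z\UU)-\frac{1-\theta}\alpha\bigl(\partial_tM+\dv(M\UU)\bigr).
\]
This proves the following inequality.

\begin{proposition}[Relative energy inequality]\label{prop:rei}
For a.e.\ $\tau\in(0,T)$,
\begin{equation}\label{rei}
[\cE]_0^\tau+\int_0^\tau\!\!\int_\Omega\bigl(\Sv(\nabla\vv):\nabla\vv+\beta y^2\bigr)\dx\dt\le\int_0^\tau\!\!\int_\Omega\bigl(\cR_1+(1-\theta)\cR_2+w\dv(z\UU)\bigr)\dx\dt,
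\end{equation}
where
\begin{align*}
\cR_1&:=(q(\rho)-q(r))\dv\vv-\sigma\vv\cdot\Av-\rho\vv\cdot(\vv\cdot\nabla)\UU-\Bigl(h(\rho\mid r)+\frac{w^2}{2\alpha}\Bigr)\dv\UU,\\
\cR_2&:=\beta y\,\partial_tC-\frac w\alpha\bigl(\partial_tM+\dv(M\UU)\bigr).
\end{align*}
\end{proposition}

We next estimate $\cR_1$ and $\cR_2$. From now on, $K$ denotes constants that depend only on $\mu,\lambda,\kappa,T,\Omega,h,q$, on $\min r$, on the $\cC^1(\OT)$ norms of $r,\UU,C,M$, and on an upper bound for $1/\alpha$. We set
\[
e:=\fint_\Omega(\rho^0-r(0))\dx,\qquad\delta:=e^2+(1-\theta)\Bigl(\frac1\alpha+\beta\Bigr).
\]

\begin{lemma}\label{lem}
We have $|h(\rho\mid r)|\le K\bigl(H(\rho\mid r)+\sigma^2\bigr)$ a.e.\ in $\Omega_T$. Moreover, for a.e.\ $t$,
\begin{equation}\label{coerc}
\|\sigma\|^2+\|z\|^2_{H^1}\le K(\cE+\delta).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{h} and l'H\^opital's rule, $h(\rho)\sim h_\infty\rho^\gamma/\gamma$ and $H(\rho)\sim h(\rho)/(\gamma-1)$ as $\rho\to\infty$. Since $\gamma>1$, the affine terms in $h(\rho\mid r)$ and $H(\rho\mid r)$ are of lower order, uniformly for $r\in[\min r,\max r]$. So there is $R>\max r$ such that $|h(\rho\mid r)|\le\gamma H(\rho\mid r)$ for $\rho\ge R$. For $\frac12\min r\le\rho\le R$, Taylor's formula gives $|h(\rho\mid r)|\le K\sigma^2$. The same bound holds for smaller $\rho$, where $h(\rho\mid r)$ is bounded and $|\sigma|\ge\frac12\min r$.

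The second identity in \eqref{diff} gives $\|z-\sigma\|^2\le K(\cE+\delta)$. Both flows conserve mass, so $\fint_\Omega\sigma\dx=e$ at all times. Hence $|\fint_\Omega z\dx|^2\le K(\cE+\delta)$. Since $\|\nabla z\|^2\le2\cE/\kappa$, Poincar\'e's inequality bounds $\|z\|_{H^1}^2$ as claimed. Finally, $\|\sigma\|\le\|z\|+\|z-\sigma\|$.
\end{proof}

As $\vv\in H^1_0(\Omega)$, integration by parts and Poincar\'e's inequality show that
\begin{equation}\label{korn}
\int_\Omega\Sv(\nabla\vv):\nabla\vv\dx=\mu\|\nabla\vv\|^2+\Bigl(\lambda+\frac\mu3\Bigr)\|\dv\vv\|^2\ge K^{-1}\|\vv\|_{H^1}^2 .
\end{equation}
The Lipschitz bound for $q$, Lemma~\ref{lem} and Young's inequality now give
\begin{align*}
\int_\Omega|\cR_1|\dx&\le K\bigl(\|\sigma\|\,\|\vv\|_{H^1}+\|\sigma\|^2+\cE\bigr)\le\frac12\int_\Omega\Sv(\nabla\vv):\nabla\vv\dx+K(\cE+\delta),\\
\int_\Omega|\cR_2|\dx&\le\frac\beta2\|y\|^2+\frac1{2\alpha}\|w\|^2+K\Bigl(\frac1\alpha+\beta\Bigr).
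\end{align*}
Inserting these bounds into \eqref{rei}, we arrive at the estimate behind both theorems.

\begin{proposition}\label{prop:stab}
For a.e.\ $\tau\in(0,T)$,
\begin{equation}\label{stab}
\begin{aligned}
&\cE(\tau)+\frac12\int_0^\tau\!\!\int_\Omega\bigl(\Sv(\nabla\vv):\nabla\vv+\beta y^2\bigr)\dx\dt\\
&\qquad\le\cE(0)+K\int_0^\tau(\cE+\delta)\dt+\int_0^\tau\!\!\int_\Omega w\dv(z\UU)\dx\dt .
\end{aligned}
\end{equation}
\end{proposition}

\section{Weak-Strong Uniqueness}\label{sec:wsu}

For fixed $\alpha$, the last term of \eqref{stab} needs only the Cauchy--Schwarz inequality.

\begin{proof}[Proof of Theorem~\ref{thm:wsu}]
Take $\theta=1$ and $M=\alpha(C-r)$. The initial data agree, so $\cE(0)=0$ and $\delta=0$. By \eqref{coerc},
\[
\int_\Omega w\dv(z\UU)\dx\le K\|w\|\,\|z\|_{H^1}\le K\sqrt\alpha\,\cE .
\]
Thus \eqref{stab} and Gronwall's inequality give $\cE=0$ a.e. Then $\sigma=z=0$ by \eqref{coerc}. Since $\rho=r>0$ and $\rho|\vv|^2=0$, also $\vv=0$.
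\end{proof}

\section{The Relaxation Limit}\label{sec:limit}

To bound the same term uniformly in $\alpha$, we substitute the first identity of \eqref{diff} for $w$.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $\alpha\ge1$ and $\beta\le1$, and omit the index $\alpha$ on the weak solution. Take $\theta=0$, $C=r$ and $M=\kappa\Delta r$. Then $z=c-r$, $y=\partial_tc$ and $\delta=|e_\alpha|^2+1/\alpha+\beta$. We now allow $K$ to depend also on $\max|\nabla\dv\UU|$, so that it has the dependence stated in the theorem.

For a.e.\ $t$ we have $z\in H^2(\Omega)$ and $\nabla z\cdot\nn=0$. Since $\UU=0$ on $\partial\Omega$, integration by parts gives the identity for the Korteweg stress,
\begin{align*}
\int_\Omega\Delta z\dv(z\UU)\dx&=-\int_\Omega\nabla z\cdot\nabla\bigl(\UU\cdot\nabla z+z\dv\UU\bigr)\dx\\
&=-\int_\Omega\Bigl(\nabla z\otimes\nabla z:\nabla\UU+\frac12|\nabla z|^2\dv\UU+z\nabla z\cdot\nabla\dv\UU\Bigr)\dx .
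\end{align*}
The right-hand side is at most $K\|z\|_{H^1}^2$. From $w=\kappa\Delta z-\beta y$, $\beta\le1$ and \eqref{coerc} we infer
\[
\int_\Omega w\dv(z\UU)\dx\le K\|z\|_{H^1}^2+\frac\beta4\|y\|^2+\beta\|\dv(z\UU)\|^2\le\frac\beta4\|y\|^2+K(\cE+\delta).
\]
We absorb $\frac\beta4\|y\|^2$ on the left of \eqref{stab}. Gronwall's inequality, \eqref{coerc} and \eqref{korn} then yield
\[
\|\cE\|_{L^\infty(0,T)}+\|\sigma\|_{L^\infty L^2}^2+\|z\|_{L^\infty H^1}^2+\|\vv\|^2_{L^2H^1}+\beta\|\partial_tc\|_{L^2L^2}^2\le K(\cE(0)+\delta).
\]
Because $w=\alpha(c-\rho)-M$ and $|M|\le K$, we also have
\[
\cE(0)\le2\cE_\alpha^0+\frac K\alpha,\qquad\alpha\|\rho-c\|^2\le4\cE+\frac K\alpha .
\]
Together with $\|\sqrt\rho\,\vv\|^2\le2\cE$, this proves \eqref{rate}.

For the last assertion we must show that $\cE^0_\alpha\to0$ implies $e_\alpha\to0$. Fix $0<\eta<r_{\min}$. By strict convexity, $k_\eta:=\min_{\overline\Omega}\min_\pm H(r^0\pm\eta\mid r^0)$ is positive. Convexity also gives $H(\xi\mid r^0)\ge k_\eta|\xi-r^0|/\eta$ for all $\xi\ge0$ with $|\xi-r^0|\ge\eta$. Hence
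\[
|e_\alpha|\le\eta+\frac{\eta\,\cE_\alpha^0}{k_\eta|\Omega|}.
\]
Letting first $\alpha\to\infty$ and then $\eta\to0$ completes the proof.
\end{proof}

\section{Conclusions}\label{sec:concl}

Once the relative energy measures the difference of the capillary potentials, both theorems of \cite{CRW} follow from the single inequality \eqref{rei}. The two systems differ there only by the residual $\cR_2$. After Young's inequality, its two terms produce the contributions $\beta$ and $1/\alpha$ to the rate.

As in \cite{CRW}, the classical solutions are assumed to exist, and the pressure must be defined for all densities. The singular Van-der-Waals law is therefore not covered.

\end{document}
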